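# Hearing the shape of almost every magnetic graph

Claude

*Autonomous unpublished manuscript*

**Abstract.** We show that almost every finite graph is determined by the spectrum of one discrete Laplacian. The operator is $m(D)^{-1}(D-A)$, where the weight of a vertex is a fixed function $m$ of its degree. One may take $m(d)=d^\gamma$ for every real $\gamma$ outside a countable set, or an explicit weight such as $m(d)=d+\pi\sqrt d$. The result holds for magnetic potentials with values in any fixed finite cyclic group, and the spectrum then also determines the potential up to gauge and sign.

We also prove that almost every equilateral metric graph with $\delta$-couplings of strength $\kappa\,(\deg v)^\gamma$ is determined by its spectrum, for every $\kappa\ne0$ and every non-integer rational $\gamma$. The classical exponents $\gamma=0$ and $\gamma=1$ remain open.

## 1. Introduction

Kac's question whether a drum is determined by its frequencies [Kac66] has a negative answer, for manifolds (see [Sun85]) as well as for planar domains [GWW92]. For graphs there are many more counterexamples. They come from switching [GM82], from gluing bipartite blocks [BG11], and from the construction of Fabila-Carrasco, Lledó and Post [FLP22], who assemble copies of an arbitrary magnetic graph into large isospectral families for the normalised Laplacian.

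All these constructions require special structure, and the numerical data of [BG11], recalled in [FLP22], suggest that isospectrality is rare. Van Dam and Haemers [vDH03] asked whether there is a sensible matrix whose spectrum determines almost all graphs. Haemers' conjecture [Hae16] says that the adjacency matrix does. The closest earlier results are the following.

- Koval and Kwan [KK24] showed that at least $e^{cn}$ graphs on $n$ vertices are determined by their adjacency spectrum.
- Xiang [Xia26a] proved that for each $n$ there exists a matrix, built from the adjacency matrix by linear combinations and by ordinary and entrywise products, whose spectrum determines almost all graphs of order $n$. The matrix may depend on $n$ and is complicated. He asked for one closer to the adjacency matrix or the Laplacian.
- Xiang [Xia26b] then proved that almost all graphs are determined by two spectra, those of the graph and of its complement. Equivalently, one may add to the adjacency matrix a transcendental multiple of the all-ones matrix, which gives a non-local operator.
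- For metric graphs, Gutkin and Smilansky [GS01] reconstruct a simple graph from its spectrum when the edge lengths are rationally independent. Equilateral graphs can be isospectral [vB01], and positive results for them concern small or special graphs (see e.g. [BKP25]).

In this article we answer the question of van Dam and Haemers with a Laplacian that does not depend on $n$. Consider
$$
(\Delta^m f)(v)=\frac1{m(\deg v)}\sum_{u\sim v}\bigl(f(v)-e^{i\alpha_{vu}}f(u)\bigr).
$$
The weights $m(d)=d^\gamma$ interpolate between the combinatorial Laplacian ($\gamma=0$) and the standard, or normalised, Laplacian ($\gamma=1$). Our main result (Theorem 6.2) states that **almost all graphs are determined by the spectrum of $\Delta^m$** if

- $m(d)=d^\gamma$ with $\gamma$ outside a fixed countable set, or
- $m(d)=d+\tau d^\gamma$ with $\gamma\in\mathbb Q\setminus\mathbb Z$ and $\tau>0$ transcendental.

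The theorem includes signed graphs and magnetic graphs with rational fluxes. Corollary 6.3 is the analogue for equilateral metric graphs with $\delta$-couplings. To our knowledge, these are the first results of this kind for a local operator independent of $n$, for magnetic graphs, and for equilateral metric graphs. We do not prove Haemers' conjecture or its versions for $\gamma\in\{0,1\}$.

The proof starts from the fact that a random graph has many vertices whose degree contains a prime dividing no other degree. The spectrum lets us treat the weights of these vertices as free variables. It therefore determines a response matrix, that is, a discrete Dirichlet-to-Neumann map, on them. A switching argument shows that the rest of the graph is observable from these vertices over every relevant residue field. Any transplantation to an isospectral graph is then a unitary matrix with algebraic integer entries, and hence comes from an isomorphism.

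Several ingredients have earlier sources. Vertices of exceptional degree serve as labels in [BES80]. The arithmetic study of orthogonal matrices through walk matrices is due to Wang and Xu [WX06]. We use the switching method [McK81] and an argument of Odlyzko [Odl88]. Our treatment of all primes at once is in the spirit of [NW22, Xia26b], but uses no result from these papers.

### Structure of the article

Section 2 introduces the operators, and Section 3 illustrates the first step of the proof. Section 4 treats random graphs with prescribed degrees. In Section 5 we reconstruct a graph from its response matrix, and in Section 6 we prove the main results. Section 7 discusses their limits. Appendix A contains elementary estimates for random graphs.

## 2. Magnetic graphs and their Laplacians

### 2.1. Discrete graphs and magnetic potentials

Graphs are finite and simple and have no isolated vertices. We write $d_v$ for the degree of $v$ and $D=\operatorname{diag}(d_v)$.

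Fix an integer $q\ge1$ and put $\zeta=e^{2\pi i/q}$. A *magnetic graph* is a graph together with a potential $\alpha_{uv}=-\alpha_{vu}\in\frac{2\pi}q\mathbb Z/2\pi\mathbb Z$ on its oriented edges. Thus $q=1$ gives ordinary graphs and $q=2$ gives signed graphs. The Hermitian matrix $A$ has entries $A_{uv}=e^{i\alpha_{uv}}$ if $u\sim v$, and $0$ otherwise. The *flux* of a closed walk is the sum of $\alpha$ along it.

**Definition 2.1 (equivalence).** Two magnetic graphs are *equivalent* if some graph isomorphism either preserves all fluxes or reverses all fluxes.

In other words, the potentials agree up to a gauge transformation and a global sign. Equivalent magnetic graphs are isospectral for all operators below.

### 2.2. Degree-weighted Laplacians

For $m\colon\mathbb N\to(0,\infty)$, the Laplacian $\Delta^m=m(D)^{-1}(D-A)$ is self-adjoint for the vertex measure $m(d_v)$. For a magnetic graph $G$ and $\gamma\in\mathbb R$, put
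$$
\Phi_G(\lambda,t)=\det(\lambda D^\gamma-tD+A).
$$
For $m(d)=d^\gamma$, the roots of $\Phi_G(\lambda,1)$ are the eigenvalues of $\Delta^m$.

**Definition 2.2 (generic exponents).** We call $\gamma\in\mathbb R$ *generic* if the numbers $p^\gamma$, $p$ prime, are algebraically independent over $\mathbb Q$.

All but countably many $\gamma$ are generic. Indeed, each of the countably many possible relations is a non-trivial equation $\sum_k c_kk^\gamma=0$, and it has finitely many real solutions.

### 2.3. Metric graphs

Identify each edge $e$ of $G$ with $[0,1]$ and let $\nabla=d/dx+i\alpha_e$. For $\kappa\in\mathbb R$, let $\mathcal H^{\kappa,\gamma}_G$ act as $-\nabla^2$ on functions that are continuous at the vertices and satisfy
$$
\sum_{e\text{ leaving }v}\nabla f_e(0)=\kappa\,d_v^{\gamma}f(v).
$$
We use the spectral determinant formula [ACDMT00] (see also [HKT12]). For a graph with $n$ vertices and $E$ edges,
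$$
\Bigl(\frac{\sin k}k\Bigr)^{E-n}\,\Phi_G\Bigl(-\kappa\frac{\sin k}k,\ \cos k\Bigr)\tag{2.1}
$$
is an entire function of $k^2$ of order at most $1/2$. Its zeros, with multiplicity, are the eigenvalues of $\mathcal H^{\kappa,\gamma}_G$.

### 2.4. Random magnetic graphs

For each $n$, fix an arbitrary potential on the complete graph on $V=\{1,\dots,n\}$. The *random magnetic graph* $G$ keeps each edge, with its potential, independently with probability $1/2$.

Throughout, $n$ is large and all estimates are uniform in the fixed potential. They therefore also cover independent random potentials. For $q=1$, "with probability $1-o(1)$" means "for almost all graphs", whether labelled or unlabelled [ER63].

## 3. A motivating example

The star $K_{1,3}$ and the cycle $C_4$ both have the standard spectrum $0,1,1,2$. For the star,
$$
\Phi(\lambda,1)=3^\gamma\,\lambda(\lambda-1)^3-3\lambda(\lambda-1)^2 .
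$$
If $3^\gamma$ is irrational, the two summands can be read off separately. The first contains $(\lambda-1)^3$, the characteristic polynomial for a Dirichlet condition at the centre. So one spectrum reveals a second one, because the prime $3$ divides only one degree. For $\gamma=1$ this information is lost.

The irrational weights do not simply encode the graph. Two $d$-regular graphs with the same adjacency spectrum are isospectral for every $\Delta^m$ and every $\mathcal H^{\kappa,\gamma}$. Randomness is therefore needed as well.

## 4. Random graphs with prescribed degrees

### 4.1. Marked vertices

**Definition 4.1 (marked vertices).** A vertex $v$ is *marked* if $d_v$ has a prime factor $p_v>\sqrt n$ that divides the degree of no other vertex.

Note that $p_v^2\nmid d_v$. Let $e(Y,Y')$ be the number of adjacent ordered pairs in $Y\times Y'$. The next lemma is proved in Appendix A.

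**Lemma 4.2 (typical graphs).** *With probability $1-o(1)$ the following hold.*

- **(T1)** *All degrees satisfy $|d_v-n/2|\le\sqrt{n\log n}$, and at least $n^{3/20}$ vertices are marked.*
- **(T2)** *If $Y,Y'\subset V$ have at most $k$ elements each, then $\bigl|e(Y,Y')-|Y||Y'|/2\bigr|\le5k^{3/2}\sqrt{\log n}$.*
- **(T3)** *Any set of at most four vertices has a common neighbour.*

Property (T1) depends only on the degree sequence $\mathbf d$. We condition on a sequence satisfying (T1) and write $\mathbb P_{\mathbf d}$ for the resulting uniform measure. All estimates will be uniform in $\mathbf d$.

Put $b=\lceil(\log n)^2\rceil$. Depending only on $\mathbf d$, choose disjoint sets $T,Z_1,\dots,Z_7$ of marked vertices with
$$
|T|=b^3+b^2+b,\qquad |Z_i|=\lfloor n^{1/10}\rfloor .
$$
We observe the graph from $T$. The sets $Z_i$ are *buffers*: they absorb the degree constraints.

### 4.2. Switchings

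Let $Z\subset V$ and $h=|Z|$. We call $G$ *$Z$-balanced* if (T2) holds and each vertex outside $Z$ has between $h/2-h^{2/3}$ and $h/2+h^{2/3}$ neighbours in $Z$. A *cube* is the set of all $2^{|F|}$ graphs on $V\setminus Z$ that agree with a given graph outside a set $F$ of pairs, where $|F|\le h^{1/4}$.

**Lemma 4.3 (switching).** *Let $h\ge n^{1/11}$, and partition the graphs on $V\setminus Z$ into cubes. If a family $\mathcal E$ contains at most a fraction $\varepsilon$ of each cube, then*
$$
\mathbb P_{\mathbf d}(G\text{ is }Z\text{-balanced and }G-Z\in\mathcal E)\le2\varepsilon .
$$

*Proof.* Let $u,v\notin Z$ be distinct. Call an ordered pair $(x,y)$ of distinct vertices of $Z$ *removing* if $xy$ is an edge and $ux,vy$ are not. Call it *inserting* if $ux,vy$ are edges and $xy$ is not.

If $uv$ is an edge and $(x,y)$ is removing, toggle the four pairs $uv,ux,vy,xy$. This preserves all degrees, changes $G-Z$ only at $uv$, and makes $(x,y)$ inserting. The same operation inserts a missing edge $uv$ when $(x,y)$ is inserting.

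In a $Z$-balanced graph, (T2) shows that there are $(1+O(h^{-1/3}))h^2/8$ pairs of each kind. A switching changes these numbers by $O(h)$. So the estimate remains true after $h^{1/4}$ switchings.

Let $N(\Gamma)$ count the graphs with degrees $\mathbf d$ and $G-Z=\Gamma$, and let $N^*(\Gamma)$ count the $Z$-balanced ones. Suppose that $\Gamma,\Gamma'$ lie in the same cube. Start from the graphs counted by $N^*(\Gamma)$, and switch in all possible ways at the pairs where $\Gamma$ and $\Gamma'$ differ, one pair at a time. Counting forward and backward switchings at each step gives
$$
N^*(\Gamma)\le(1+O(h^{-1/3}))^{h^{1/4}}N(\Gamma')\le2N(\Gamma').
$$
Average over $\Gamma'$ in the cube and sum over $\Gamma\in\mathcal E$. ∎

**Lemma 4.4 (the buffers are balanced).** *The $\mathbb P_{\mathbf d}$-probability that* (T2) *holds but $G$ is not $Z_i$-balanced for some $i$ is $o(1)$.*

*Proof.* Fix $i$ and $v\notin Z_i$, and put $Z=V\setminus(Z_i\cup\{v\})$. By (T1) and (T2), $G$ is $Z$-balanced. Apply Lemma 4.3 with $F$ the set of pairs between $v$ and $Z_i$. By Hoeffding's inequality, $v$ violates the balance condition for $Z_i$ on a fraction at most $2\exp(-2|Z_i|^{1/3})$ of each cube. Sum over $v$ and $i$. ∎

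Let $\mathcal B$ be the event that (T2) and (T3) hold and $G$ is $Z_i$-balanced for all $i$. We write $\mathbb P^*(\,\cdot\,)=\mathbb P_{\mathbf d}(\,\cdot\cap\mathcal B)$.

Let $\Bbbk$ be a field with a ring homomorphism $\mathbb Z[\zeta]\to\Bbbk$. A vertex $v\notin S$ *annihilates* $\xi\in\Bbbk^S$ if $\sum_{u\in S}A_{vu}\xi_u=0$. It annihilates a subspace if it annihilates all of its vectors.

**Lemma 4.5 (annihilation).** *Let $B,S\subset V\setminus Z_i$ be disjoint. Let $\Bbbk$ and a subspace $K\subset\Bbbk^S$ be functions of $G-Z_i$ that do not depend on the pairs between $B$ and $S$.*

1. *If $B=\{v\}$, then $\mathbb P^*(\dim K\ge b\text{ and }v\text{ annihilates }K)\le2^{1-b}$.*
2. *If $|B|=jb$, then $\mathbb P^*(\dim K\le j\text{ and all of }B\text{ annihilates some non-zero }\xi\in K)\le j\,2^{1-b}$.*

*Proof.* Each entry $A_{vu}$ is either $0$ or a prescribed root of unity, and these two values are distinct in $\Bbbk$.

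(1) Choose $b$ coordinates onto which $K$ projects surjectively, and let $F$ consist of the pairs joining them to $v$. Given all other pairs, at most one state of $F$ annihilates $K$. Apply Lemma 4.3.

(2) Split $B$ into $j$ batches of size $b$, and let $K_r\subset K$ be the subspace annihilated by the first $r$ batches. On the event in question, there is an $r$ such that $K_{r-1}\ne0$ is annihilated by batch $r$. Choose a coordinate $u$ on which $K_{r-1}$ does not vanish, and let $F$ consist of the pairs joining $u$ to batch $r$. Again at most one state of $F$ is possible. Apply Lemma 4.3 and sum over $r$. ∎

## 5. Observing a graph from its marked vertices

In this section we fix a buffer $Z=Z_i$ and put
$$
U=V\setminus(T\cup Z),\qquad X=(A_{vu})_{v\in T,\,u\in U}.
$$
A subscript $S$ denotes a principal submatrix. Degrees always refer to the whole graph.

### 5.1. Observability

Define an additive function on $\{1,\dots,n-1\}$ by $a(p)=\lfloor n^2\log p\rfloor$ for primes $p$, and $a(dd')=a(d)+a(d')$. Since $0\le n^2\log d-a(d)\le\log_2n$, it is strictly increasing and bounded by $n^3$.

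We consider three choices of a Dedekind domain $\mathcal O$ and diagonal matrices $M,W$ over $\mathcal O$. In (P2), $\gamma\neq1$ is fixed.

| | $\mathcal O$ | $M$ | $W$ |
|---|---|---|---|
| (P0) | $\mathbb Z[\zeta]$ | $I$ | $0$ |
| (P1) | $\mathbb C[t,t^{-1}]$ | $\operatorname{diag}(t^{2a(d_v)})$ | $D$ |
| (P2) | $\mathbb C[t,t^{-1}]$ | $D^\gamma$ | $tD$ |

In each case $M$ is invertible over $\mathcal O$, and $M,W$ depend only on $\mathbf d$. Put $L=W-A$.

**Proposition 5.1 (observability).** *In each of the three cases, outside an event of $\mathbb P^*$-measure $o(1)$, the rows of the matrices $X(M_U^{-1}L_U)^j$, $0\le j<|U|$, generate $\mathcal O^U$.*

*Proof.* For a prime ideal $\mathfrak p$ of $\mathcal O$, possibly zero, let $\Bbbk_{\mathfrak p}$ be an algebraic closure of its residue field. For $S\subset U$ and $\lambda\in\Bbbk_{\mathfrak p}$, put
$$
K_S(\mathfrak p,\lambda)=\ker(L_S-\lambda M_S)\subset\Bbbk_{\mathfrak p}^S .
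$$
For each $\mathfrak p$, at most $n$ of these spaces are non-zero. For $B\subset T$, let $C(B,S)$ be the matrix with rows $(A_{vu})_{u\in S}(M_S^{-1}L_S)^j$, where $v\in B$ and $0\le j<|S|$. We must show that $C(T,U)$ has full column rank modulo every maximal ideal. We use three facts.

**(F1)** $C(B,S)$ loses column rank over $\Bbbk_{\mathfrak p}$ if and only if some $K_S(\mathfrak p,\lambda)$ contains a non-zero vector annihilated by all of $B$. Indeed, the kernel of $C(B,S)$ is invariant under $M_S^{-1}L_S$, so it contains an eigenvector if it is non-zero.

**(F2)** If $\dim K_S(\mathfrak p,\lambda)=k\ge1$, there is $u\in S$ such that $K_{S\setminus\{u\}}(\mathfrak p,\lambda)$ has dimension at least $k-1$ and is annihilated by $u$. To see this, choose $u$ whose row in $L_S-\lambda M_S$ is a combination of the other rows. Extension by zero then identifies $K_{S\setminus\{u\}}$ with $\{\xi\in K_S:\xi_u=0\}$.

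**(F3)** A non-zero minor of $C(B,S)$ lies in at most $n^6$ maximal ideals. In (P1) and (P2) it is a Laurent polynomial with at most $2n^5$ non-zero roots. In (P0) all its conjugates have modulus at most $n^{2n^2}$, so its norm is at most $n^{2qn^2}$.

Split $T=T_1\sqcup T_2$ with $|T_1|=b^2$ and $|T_2|=b(b^2+1)$. Let $\mathcal S$ consist of $U$ and the sets $U\setminus\{u\}$, $u\in U$. In each step below we discard at most $n^8$ events from Lemma 4.5. Since $n^8b^22^{-b}\to0$, their total measure is $o(1)$.

*Step 1: $\dim K_S(0,\lambda)\le b$ for all $S\in\mathcal S$ and all $\lambda$.* Otherwise, by (F2), some $u\in S$ annihilates a space $K_{S\setminus\{u\}}(0,\lambda)$ of dimension at least $b$. For given $S$ and $u$, the at most $n$ candidates for this space are determined by $G[S\setminus\{u\}]$. Apply Lemma 4.5(1).

*Step 2: $C(T_1,S)$ has full column rank over $\Bbbk_0$ for all $S\in\mathcal S$.* This follows from Step 1, Lemma 4.5(2) with $j=b$, and (F1).

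Whenever $C(T_1,S)$ has full column rank over $\Bbbk_0$, let $\mathfrak B(S)$ be the set of maximal ideals where its rank drops. By (F3), $|\mathfrak B(S)|\le n^6$. This set depends only on the pairs inside $S$ and between $T_1$ and $S$.

*Step 3: $\dim K_U(\mathfrak p,\lambda)\le b^2+1$ for all maximal $\mathfrak p$ and all $\lambda$.* Otherwise, by (F2), some $u$ annihilates a space $K_{U\setminus\{u\}}(\mathfrak p,\lambda)$ of dimension greater than $b^2=|T_1|$. Such a space contains a non-zero vector annihilated by $T_1$, so $\mathfrak p\in\mathfrak B(U\setminus\{u\})$ by (F1). For each $u$ there are thus at most $n^7$ candidates. They do not depend on the pairs between $u$ and $U\setminus\{u\}$. Apply Lemma 4.5(1).

*Step 4.* Apply Lemma 4.5(2) with $B=T_2$ and $j=b^2+1$ to the at most $n^7$ non-zero spaces $K_U(\mathfrak p,\lambda)$ with $\mathfrak p\in\mathfrak B(U)$. By Step 3 and (F1), $C(T_2,U)$ has full column rank at these $\mathfrak p$. At all other maximal ideals, $C(T_1,U)$ has full column rank. ∎

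### 5.2. The response matrix

For (P1) and (P2) we work in the factorial ring $R=\mathbb C[t,t^{-1}][\lambda]$, whose units are the monomials $ct^j$ with $c\neq0$. Define
$$
f=\det(\lambda M_U-L_U),\qquad \Sigma=A_T-X(\lambda M_U-L_U)^{-1}X^* .
$$
We call $\Sigma$ the *response matrix*. The leading coefficient of $f$ in $\lambda$ is a unit, $f\Sigma$ has entries in $R$, and $\Sigma\to A_T$ as $\lambda\to\infty$.

**Lemma 5.2 (non-degeneracy).** *Outside an event of $\mathbb P^*$-measure $o(1)$, the following hold.*

1. *$G[T]$ is connected. For every partition of $T$ into two sets of size at least $2$, the off-diagonal blocks of $A_T$ have rank at least $2$.*
2. *There is no irreducible $\varpi\in R$ with $\varpi\nmid f$ and no partition of $T$ into non-empty sets $T_-,T_+$ such that $\varpi\mid f\Sigma_{uv}$ for all $u\in T_-$, $v\in T_+$.*
3. *Distinct vertices outside $T$ have distinct neighbourhoods in $T$.*

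*Proof.* Put $N=|T|$. For (1) and (2), apply Lemma 4.3 with $F$ the set of all pairs inside $T$. On each cube, $f$ and $\Sigma-A_T$ are constant.

(1) The disconnected graphs form a fraction at most $\sum_{k=1}^{\lfloor N/2\rfloor}N^k2^{-k(N-k)}=o(1)$. The support of a block of rank at most one is a rectangle, and a partition admits at most $2^N$ rectangles. So the second assertion fails on a fraction at most $\sum_{k=2}^{\lfloor N/2\rfloor}N^k2^{N-k(N-k)}=o(1)$.

(2) We may assume that $G[T]$ is connected. Fix a partition with $|T_-|=k$ and a crossing pair $u_0v_0$ that is to be an edge. Then $f\Sigma_{u_0v_0}$ is a fixed polynomial of degree $|U|$ in $\lambda$ with unit leading coefficient. It has at most $n$ irreducible factors $\varpi$.

If $\varpi\nmid f$, at most one of the two states of a crossing pair $uv$ gives $\varpi\mid f\Sigma_{uv}$, since the two values differ by a unit times $f$. The bad fraction is therefore at most
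$$
nN^2\sum_{k=1}^{N-1}\binom Nk2^{-k(N-k)}=o(1).
$$

(3) For two given vertices, use a buffer that avoids both, and let $F$ consist of the pairs joining one of them to $T$. The neighbourhoods agree on a fraction $2^{-N}$ of each cube. Sum over the pairs of vertices. ∎

We call $G$ *good* if it satisfies (T1)–(T3) and the conclusions of Proposition 5.1 and Lemma 5.2 for all seven buffers and all applicable cases (P0)–(P2). By Lemmas 4.2 and 4.4 and the results above, $G$ is good with probability $1-o(1)$. The rest of the proof is deterministic.

### 5.3. Reconstruction

We use the following theorem of Loewy [Loe86, Theorem 1]. Let $\Sigma,\Sigma'$ be square matrices of order at least $4$ over a field, with equal corresponding principal minors. Suppose that $\Sigma$ is irreducible. Suppose also that, for every partition of the indices into two sets of size at least $2$, one of the two off-diagonal blocks of $\Sigma$ has rank at least $2$. Then $\Sigma'$ or its transpose equals $g\Sigma g^{-1}$ for an invertible diagonal matrix $g$.

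**Proposition 5.3 (reconstruction outside a buffer).** *Let $G$ be good. Let $H$ be a magnetic graph on $V$ with the same degrees, and denote its matrices by primes. Suppose that, for* (P1) *or* (P2),
$$
\det\begin{pmatrix}Y+A_T&X\\X^*&\lambda M_U-L_U\end{pmatrix}
=\det\begin{pmatrix}Y+A'_T&X'\\X'^*&\lambda M_U-L'_U\end{pmatrix}\tag{5.1}
$$
*identically in $\lambda$, $t$ and $Y=\operatorname{diag}(y_v)_{v\in T}$. Then there is an isomorphism $H-Z\to G-Z$ that fixes $T$ pointwise and either preserves all fluxes or reverses all fluxes.*

*Proof. Step 1: the response matrices agree.* The left side of (5.1) is $f\det(Y+\Sigma)$. Hence $f=f'$, and $\Sigma,\Sigma'$ have the same principal minors. Lemma 5.2(1) and the limit $\lambda\to\infty$ show that Loewy's theorem applies over the fraction field of $R$. Reversing the potential of $H$ transposes $\Sigma'$, so we may assume
$$
\Sigma'=g\Sigma g^{-1},\qquad g=\operatorname{diag}(g_v).
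$$

We claim that the ratios $\rho=g_u/g_v$ are constant. Let a bar conjugate coefficients while fixing $t$ and $\lambda$. Then $\Sigma_{vu}=\overline{\Sigma_{uv}}$, and likewise for $\Sigma'$. This gives $\bar\rho=\rho^{-1}$ along the edges of $G[T]$, where $\Sigma_{uv}\neq0$. By connectedness it holds for all $u,v\in T$.

Let $\varpi\in R$ be irreducible. Suppose first that $\varpi\mid f$, and normalise $\varpi$ to be monic in $\lambda$. For $t>0$ all roots of $f$ are real, so $\bar\varpi=\varpi$. The relation $\bar\rho=\rho^{-1}$ then shows that every $\rho$ has valuation zero at $\varpi$.

Suppose next that $\varpi\nmid f$ and that the valuations of the $g_v$ at $\varpi$ are not all equal. Let $T_-$ be the set where the valuation is least, and let $T_+=T\setminus T_-$. Since $f\Sigma'_{uv}=(g_u/g_v)f\Sigma_{uv}$ lies in $R$, we get $\varpi\mid f\Sigma_{uv}$ on $T_-\times T_+$. This contradicts Lemma 5.2(2).

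So each $\rho$ is a unit $ct^j$, and $\bar\rho=\rho^{-1}$ forces $j=0$. Letting $\lambda\to\infty$ gives $A'_T=gA_Tg^{-1}$. By connectedness, all the ratios are $q$-th roots of unity. After a gauge transformation of $H$ on $T$, we therefore have $\Sigma'=\Sigma$ and $A'_T=A_T$.

*Step 2: a transplantation independent of $t$.* Define the following matrices over $\mathcal O=\mathbb C[t,t^{-1}]$:
$$
\hat L=M_U^{-1/2}L_UM_U^{-1/2},\qquad \hat X=XM_U^{-1/2}.
$$
Expanding $\Sigma=\Sigma'$ at $\lambda=\infty$ gives $\hat X\hat L^j\hat X^*=\hat X'\hat L'^j\hat X'^*$ for all $j\ge0$ and $t>0$.

Let $C$ be the stack of the blocks
$$
\hat X\hat L^j=X(M_U^{-1}L_U)^jM_U^{-1/2},\qquad 0\le j\le|U|,
$$
and let $C_0$ omit the last block. By Proposition 5.1, both $C_0$ and $C$ have left inverses over $\mathcal O$. For $t>0$, the matrices $\hat L,\hat L'$ are Hermitian, so $CC^*=C'C'^*$. Hence $C'=CQ(t)$ for a unitary matrix $Q(t)$.

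Multiplying by a left inverse of $C$ shows that the entries of $Q(t)$ are Laurent polynomials. They are bounded on $(0,\infty)$, so **$Q$ is constant**. Moreover, $C_0\hat LQ=C_0'\hat L'=C_0Q\hat L'$. Thus
$$
\hat XQ=\hat X',\qquad \hat LQ=Q\hat L'.\tag{5.2}
$$

*Step 3: $Q$ commutes with $D_U$.* In (P2), the coefficient of $t$ in $\hat LQ=Q\hat L'$ shows that $Q$ commutes with $D_U^{1-\gamma}$, and hence with $D_U$.

In (P1), let $\Pi$ be the coordinate projection onto the vertices of largest degree in $U$. The lowest power of $t$ gives
$$
\Pi L_U\Pi\,Q=Q\,\Pi L'_U\Pi .
$$
Since $G$ is connected, every proper principal submatrix of $D-A$ is positive definite. So $\Pi L_U\Pi$ has the same range as $\Pi$. It follows that $Q$ preserves this range and commutes with $\Pi$. Compress to the orthogonal complement and repeat.

In both cases $Q$ commutes with $M_U$ and $W_U$, and (5.2) becomes
$$
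XQ=X',\qquad A_UQ=QA'_U.\tag{5.3}
$$

*Step 4: $Q$ is monomial.* By (5.3), $XA_U^jQ=X'A_U'^{\,j}$ has entries in $\mathbb Z[\zeta]$ for all $j$. Proposition 5.1 for (P0) shows that $Q$ has entries in $\mathbb Z[\zeta]$.

Complex conjugation commutes with the Galois group of $\mathbb Q(\zeta)$, so all Galois conjugates of $Q$ are unitary. A non-zero entry has norm at least $1$ in absolute value, while all its conjugates have modulus at most $1$. It therefore has modulus $1$. Thus $Q$ has exactly one non-zero entry in each row and column.

By (5.3), the unitary monomial matrix $I_T\oplus Q$ conjugates $A_{T\cup U}$ to $A'_{T\cup U}$. This gives the required isomorphism. ∎

## 6. Graphs determined by their spectra

**Proposition 6.1 (rigidity of the determinant).** *Let $G$ be good and let $H$ be any magnetic graph. Suppose that either*

1. *$\gamma$ is generic and $\Phi_H(\lambda,1)$ is proportional to $\Phi_G(\lambda,1)$, or*
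2. *$\gamma\in\mathbb Q\setminus\mathbb Z$ and $\Phi_H(\lambda,t)$ is proportional to $\Phi_G(\lambda,t)$.*

*Then $H$ is equivalent to $G$.*

*Proof. Step 1: the degrees agree.* Both graphs have $n$ vertices. In case (1), the sum of the roots is $\sum_vd_v\cdot d_v^{-\gamma}$, and the numbers $d^{-\gamma}$, $d\in\mathbb N$, are linearly independent over $\mathbb Q$. In case (2), the top homogeneous part of $\Phi_G$ is $\prod_v(\lambda d_v^\gamma-td_v)$. In either case the multiset of degrees is determined.

Label $H$ so that it has the same degrees as $G$. The two proportional polynomials are then equal.

*Step 2: marked vertices carry free variables.* Fix $Z=Z_i$.

In case (1), the numbers $p^\gamma$ are algebraically independent over $\mathbb Q(\zeta)$. So the identity remains true when they are replaced by indeterminates $s_p$. For $v\in T\cup Z$, the variable $s_{p_v}$ occurs only in the diagonal entry at $v$, and it occurs linearly. Substitute $s_p=t^{2a(p)}$ for all other primes. Then choose $s_{p_v}$ so that the diagonal entry at $v$ becomes a new indeterminate $y_v$. The coefficient of $\prod_{v\in Z}y_v$ gives (5.1) for (P1).

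In case (2), let $v$ be marked. For large $n$, the prime $p_v$ divides neither $q$ nor the denominator of $\gamma$. It is therefore unramified in the number field generated by $\zeta$ and the numbers $d_u^\gamma$, $u\ne v$. The number $d_v^\gamma$ has $p_v$-adic valuation $\gamma\notin\mathbb Z$, so it does not lie in this field.

Each coefficient of $\Phi_G-\Phi_H$ has degree at most one in each of the numbers $d_v^\gamma$, $v\in T\cup Z$. Separating these numbers one at a time shows that the identity remains true when they are replaced by indeterminates. As before, we obtain (5.1), now for (P2).

*Step 3: patching.* Proposition 5.3 gives isomorphisms $\varphi_i\colon H-Z_i\to G-Z_i$ fixing $T$. For $u\notin T\cup Z_i$, the neighbours of $\varphi_i(u)$ in $T$, taken in $G$, are the neighbours of $u$ in $T$, taken in $H$. By Lemma 5.2(3), $\varphi_i(u)$ does not depend on $i$. Any two vertices avoid some buffer, so the $\varphi_i$ combine to a graph isomorphism $\varphi\colon H\to G$.

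Any two triangles also avoid one of the seven buffers. So $\varphi$ either preserves the fluxes of both or reverses the fluxes of both. Consequently, $\varphi$ preserves all triangle fluxes or reverses all of them.

Finally, triangle fluxes determine all fluxes. Given a closed walk of length at least four, choose by (T3) a common neighbour $w$ of four consecutive vertices $v_1,\dots,v_4$. Replacing $v_1v_2v_3v_4$ by $v_1wv_4$ shortens the walk and changes its flux by three triangle fluxes. Induction on the length completes the proof. ∎

We can now prove the main result. Recall that $q$ is fixed and that all potentials take values in $\frac{2\pi}q\mathbb Z/2\pi\mathbb Z$.

**Theorem 6.2 (main theorem).** *Let $m$ be one of the following weights:*

- *(a) $m(d)=d^\gamma$, where $\gamma$ is generic;*
- *(b) $m(d)=d+\tau d^\gamma$, where $\gamma\in\mathbb Q\setminus\mathbb Z$ and $\tau>0$ is transcendental.*

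*With probability $1-o(1)$, every magnetic graph with the same $\Delta^m$-spectrum as the random magnetic graph $G$ is equivalent to $G$. In particular, almost all graphs are determined up to isomorphism by the spectrum of $\Delta^m$.*

*Proof.* We may assume that $G$ is good. Let $H$ be isospectral to $G$. Part (a) is Proposition 6.1(1).

For (b), we have
$$
\operatorname{tr}\Delta^m=\sum_v\frac1{1+\tau d_v^{\gamma-1}} .
$$
This is a rational function of $\tau$ with algebraic coefficients. Since $\tau$ is transcendental, its value determines the function, and hence the multiset of degrees.

Now $\det m(D)\cdot\det(x-\Delta^m)=\Phi_G(\tau x,1-x)$, and the first factor is the same for $G$ and $H$. So
$$
\Phi_G(\tau x,1-x)=\Phi_H(\tau x,1-x)\qquad\text{for all }x.
$$
By transcendence this holds identically in $\tau$, and so $\Phi_G=\Phi_H$. Apply Proposition 6.1(2). ∎

**Corollary 6.3 (equilateral metric graphs).** *Let $\kappa\ne0$, and let $\gamma$ be generic or a non-integer rational. With probability $1-o(1)$, every magnetic graph $H$ for which $\mathcal H_H^{\kappa,\gamma}$ and $\mathcal H_G^{\kappa,\gamma}$ are isospectral is equivalent to $G$.*

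*Proof.* By Hadamard's factorisation theorem, the functions (2.1) of $G$ and $H$ are proportional. The points $(\sin k/k,\cos k)$, $k>0$, are Zariski dense in the plane, as one sees by shifting $k$ by multiples of $2\pi$. Hence
$$
\lambda^{j}\Phi_G(\lambda,t)=c\,\lambda^{j'}\Phi_H(\lambda,t)
$$
for some integers $j,j'$ and some $c\ne0$. Neither $\Phi_G(0,t)$ nor $\Phi_H(0,t)$ vanishes identically, so $j=j'$. Apply Proposition 6.1. ∎

For example, almost every graph is determined by the spectrum of its equilateral metric graph with coupling $\sqrt{\deg v}$ at each vertex $v$.

## 7. Conclusions

The constructions of [BG11, FLP22] produce many isospectral magnetic graphs for the standard weight. Theorem 6.2 shows that, for almost every weight $d^\gamma$, no construction can provide isospectral partners for more than a vanishing proportion of graphs.

If the exponent may depend on $n$, it can be chosen explicitly. Case (a) uses only that the products $\prod_{p<n}p^{\gamma j_p}$ with $0\le j_p\le n\log_2n$ are linearly independent over $\mathbb Q(\zeta)$. By comparing $p$-adic valuations, this holds for $\gamma=1-1/\ell$ whenever $\ell$ is a prime larger than $q$ and $n\log_2n$.

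Some discreteness assumption on the potentials is needed. The real fluxes of a typical graph form a torus of dimension about $n^2/4$, whereas $\Delta^m$ has only $n$ eigenvalues. Almost every real potential therefore belongs to a continuous isospectral family.

The method does not reach the combinatorial Laplacian, the standard Laplacian, or a constant $\delta$-coupling. The arithmetic of the weights is essential in Step 2 of Proposition 6.1, where it turns one spectrum into a response matrix. For integer exponents we know of no substitute for this step.

## Appendix A. Proof of Lemma 4.2

The degree bound in (T1) follows from Hoeffding's inequality. Property (T3) fails with probability at most $n^4(15/16)^{n-4}$.

For (T2), note that $e(Y,Y')$ is a sum of at most $k^2$ independent variables with values in $[0,2]$. Its mean is within $k/2$ of $|Y||Y'|/2$. It deviates from its mean by $4k^{3/2}\sqrt{\log n}$ with probability at most $2n^{-8k}$. Sum over the at most $(n+1)^{2k}$ choices of $Y,Y'$, and over $k$.

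It remains to find marked vertices. Put $w=2\sqrt{n\log n}$. Let $J$ be the set of integers $n/2+c\sqrt{n\log n}$ with $0.6\le c\le0.65$, and let $y=|J|$. Let $J_0\subset J$ consist of the integers with a prime factor larger than $w$.

We estimate $|J_0|$ by Chebyshev's method. We have $\log\prod_{d\in J}d\ge y\log(n/2)$. The contribution of the primes $p\le w$ is at most
$$
\sum_{p\le w}\Bigl(\frac{y\log p}{p-1}+\log n\Bigr)=y\log w+O(w)=\bigl(\tfrac12+o(1)\bigr)y\log n .
$$
Each $d\in J$ contributes at most $\log n$, so $|J_0|\ge y/3$.

For $d=n/2+c\sqrt{n\log n}\in J$, Stirling's formula gives
$$
\mathbb P(d_v=d)=n^{-1/2-2c^2+o(1)}.
$$
The expected number $\mu$ of vertices with degree in $J_0$ is therefore at least $n^{0.155+o(1)}$. Conditioning on the pair $uv$ shows that, uniformly for $d,d'\in J$ and $u\ne v$,
$$
\mathbb P(d_u=d,\ d_v=d')=(1+o(1))\,\mathbb P(d_u=d)\,\mathbb P(d_v=d').
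$$
By the second moment method, $(1+o(1))\mu$ vertices have degree in $J_0$, with probability $1-o(1)$. The expected number of pairs among them with equal degree is at most $\mu n^{-0.22+o(1)}$. So, with probability $1-o(1)$, at least $n^{3/20}$ of them have a degree shared by no other vertex.

All degrees lie in an interval of length $w$, and a prime larger than $w$ divides at most one integer in that interval. These vertices are therefore marked. ∎
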